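\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\n}{{\vec n}}
\newcommand{\N}{{\vec N}}
\newcommand{\e}{{\vec e}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\sfa}{sf}

\begin{document}

\title[The structure of the multiple Nevai class]{A Blumenthal--Weyl Theorem for Multiple Orthogonal Polynomials: the Structure of the Multiple Nevai Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
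We study the perfect systems of measures whose nearest neighbor recurrence coefficients converge along all rays of the lattice. For any number of measures, and with no regularity assumptions, we prove that such a system consists of multiples $Ce^{cx}d\nu$ of the measures $\nu$ of an Angelesco system, or of a single measure from a Nevai class. We exclude only the case when all the measures accumulate at one and the same point.

The limits are found explicitly and depend only on the essential supports. A converse is proved when distinct supports do not touch.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Nevai class on the real line}
The monic orthogonal polynomials of a positive measure $\mu$ on $\mathbb R$ with infinite support obey a recurrence
\[
xP_k=P_{k+1}+b_kP_k+a_kP_{k-1},\qquad a_k>0 .
\]
The Nevai class $N(a,b)$ consists of the measures with $a_k\to a$ and $b_k\to b$.

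Two theorems describe this class, see \cite{Simon}. The Blumenthal--Weyl theorem gives a necessary condition: the essential support of $\mu$, that is, the set of non-isolated points of $\supp\mu$, equals $[b-2\sqrt a,b+2\sqrt a]$. In particular it determines the limits. The Denisov--Rakhmanov theorem \cite{Den} gives a sufficient condition: the essential support is an interval on which $\mu'>0$ a.e. Mass points outside the interval are allowed. Our subject is the analogue of the first theorem for several measures.

\subsection{Multiple orthogonal polynomials}
Let $\vec\mu=(\mu_1,\dots,\mu_d)$ be positive measures on $\mathbb R$ with finite moments. Write $|\vec v|=v_1+\dots+v_d$, and let $\e_j$ be the coordinate vectors. The system is \emph{perfect} if for every $\n\in\mathbb Z_+^d$ there is exactly one monic polynomial $P_\n$ of degree $|\n|$ with
\[
\int x^kP_\n\,d\mu_j=0,\qquad 0\le k<n_j,\quad 1\le j\le d .
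\]
These polynomials satisfy the nearest neighbor recurrence relations (NNRR) \cite{VA11}
\begin{equation}\label{nnrr}
zP_\n=P_{\n+\e_j}+b_{\n,j}P_\n+\sum_{i=1}^d a_{\n,i}P_{\n-\e_i},\qquad 1\le j\le d,
\end{equation}
where $a_{\n,i}=0$ if $n_i=0$.

\begin{definition}[\cite{AK,DFK}]
A perfect system belongs to the \emph{multiple Nevai class} $\M$ if, for every $\vec t\in[0,1]^d$ with $|\vec t|=1$ and every $j$, the finite limits
\[
A_j(\vec t)=\lim a_{\n,j},\qquad B_j(\vec t)=\lim b_{\n,j}
\]
exist as $|\n|\to\infty$, $\n/|\n|\to\vec t$.
\end{definition}

The coordinate axes are among the rays. Hence $\mu_j\in N(A_j(\e_j),B_j(\e_j))$, and the essential support of $\mu_j$ is
\begin{equation}\label{Delta}
\Delta_j=[\alpha_j,\beta_j]=\Big[B_j(\e_j)-2\sqrt{A_j(\e_j)},\ B_j(\e_j)+2\sqrt{A_j(\e_j)}\Big].
\end{equation}

\subsection{Limits of the recurrence coefficients}\label{ss:limits}
Convergence of the coefficients leads to ratio asymptotics \cite{VA16}, to central limit theorems for multiple orthogonal polynomial ensembles \cite{DFK}, and to the essential spectrum of Jacobi matrices on trees \cite{ADY21}. The known limits come from the following construction.

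Let $E_1,\dots,E_r$ be nondegenerate compact intervals with disjoint interiors, numbered from left to right. Let $\vec T\in(0,1]^r$, $|\vec T|=1$. Put $I[\sigma,\sigma']=-\iint\log|x-y|\,d\sigma(x)\,d\sigma'(y)$. Among the vectors of measures $\sigma_g$ on $E_g$ of masses $T_g$, the energy
\begin{equation}\label{energy}
I[\vec\sigma]=2\sum_gI[\sigma_g,\sigma_g]+\sum_{g\ne k}I[\sigma_g,\sigma_k]
\end{equation}
has a unique minimizer $\vec\omega$, and each $\supp\omega_g$ is an interval \cite{GR}.

Glue a copy of $\overline{\mathbb C}$ cut along $\supp\omega_g$ (sheet $g$) crosswise to a copy cut along all these intervals (sheet $0$). The result is a Riemann surface $\mathfrak R_{\vec T}$ of genus zero. Denote by $z^{(g)}$ the point of sheet $g$ over $z$. Let $\chi_{\vec T}$ be the conformal map of $\mathfrak R_{\vec T}$ onto the sphere with $\chi_{\vec T}(z^{(0)})=z+O(z^{-1})$ at infinity, and define $\cA_g,\cB_g$ by
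\begin{equation}\label{AB}
\chi_{\vec T}(z^{(g)})=\cB_g(\vec T)+\cA_g(\vec T)\,z^{-1}+O(z^{-2}),\qquad z\to\infty .
\end{equation}

\begin{theorem}[\cite{ADY20,ADY21}]\label{thm:ADY}
Let the $E_g$ be disjoint, and let $\nu_g$ be an absolutely continuous measure on $E_g$ with an analytic non-vanishing density. Then the coefficients of $(\nu_1,\dots,\nu_r)$ tend to $\cA_g(\vec T)$, $\cB_g(\vec T)$ along every interior ray $\vec T$. For $r=2$ the system belongs to $\M$.
\end{theorem}

Much less was known about an arbitrary member of $\M$. Aptekarev and Kozhan \cite{AK} derived differential equations for $A_j,B_j$, with the aim of recovering these functions from the data on the axes. They assumed that the limits are piecewise smooth and are approached at the rate $o(1/|\n|)$. Yattselev \cite{Y} confirmed the equations for two analytic Angelesco weights. Denisov and Yattselev \cite{DY} showed that Nikishin systems have unbounded coefficients in general. To our knowledge, it was not known which configurations of supports occur in $\M$, or whether the supports determine the limits. We answer both questions.

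Section~\ref{s:main} contains the statements and some identities. In Section~\ref{s:dich} we take $d=2$ and show that $B_2-B_1$ vanishes either nowhere or identically. These two alternatives are analyzed in Sections~\ref{s:sep} and~\ref{s:conf}. Section~\ref{s:gen} treats arbitrary $d$, and Section~\ref{s:conv} proves the converse.

\section{The structure of the multiple Nevai class}\label{s:main}

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
Let $\vec\mu\in\M$, and assume that $\Delta_1,\dots,\Delta_d$ are not all one and the same point. Let $E_1,\dots,E_r$ be the distinct sets among them, and put $G_g=\{j:\Delta_j=E_g\}$.

\smallskip
\textbf{1)} The intervals $E_g$ are nondegenerate and have disjoint interiors. If $r\ge2$, then $\supp\mu_j=\Delta_j$ for every $j$.

\smallskip
\textbf{2)} Choose one measure $\nu_g$ from each group $G_g$. Then $\vec\nu=(\nu_1,\dots,\nu_r)\in\M$ and
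\begin{equation}\label{exp}
d\mu_j(x)=C_je^{c_jx}\,d\nu_g(x),\qquad j\in G_g,
\end{equation}
where $C_j>0$, and the real numbers $c_j$ are distinct within each group.

\smallskip
\textbf{3)} Number the $E_g$ from left to right. If all $t_j>0$ and $T_g=\sum_{j\in G_g}t_j$, then
\begin{equation}\label{limits}
A_j(\vec t)=\frac{t_j}{T_g}\,\cA_g(\vec T),\qquad B_j(\vec t)=\cB_g(\vec T),\qquad j\in G_g .
\end{equation}
On the boundary of the simplex the limits are given by continuity.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $\vec\nu=(\nu_1,\dots,\nu_r)\in\M$, where either $r=1$ or the supports are pairwise disjoint intervals. Denote its limits by $A_g^\nu,B_g^\nu$. Then every system of the form \eqref{exp}, with the $c_j$ distinct within each group, belongs to $\M$. For $j\in G_g$ its limits are $B_j=B^\nu_g(\vec T)$ and $A_j=t_jA^\nu_g(\vec T)/T_g$, where $A_j=0$ if $T_g=0$.
\end{theorem}

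For a common support the two theorems give a complete description.

\begin{corollary}
Suppose that the essential supports of $\mu_1,\dots,\mu_d$ have a common interior point. Then $\vec\mu\in\M$ if and only if $\mu_1$ lies in some $N(a,b)$ and $d\mu_j=C_je^{c_jx}d\mu_1$ with distinct $c_j$. In this case $A_j(\vec t)=t_ja$ and $B_j(\vec t)=b$.
\end{corollary}

\noindent\textbf{Remarks.}
\textbf{1)} By \eqref{Delta} and \eqref{limits}, the limits on the $d$ axes determine the limits on all rays. This solves the boundary problem that motivated \cite{AK}. The equations of \cite{AK} cannot do so alone: they hold whenever the $B_j$ equal one constant and $\sum_jA_j$ is constant. The relation they miss is $A_i/t_i=A_j/t_j$ for $i,j$ in one group.

\smallskip\noindent
\textbf{2)} In \cite{AK} it was asked whether Angelesco systems with $\mu_j'>0$ a.e.\ on the essential supports belong to $\M$. In the form allowed by Denisov's theorem the answer is negative: by part 1), a single isolated mass point takes the system out of $\M$.

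\smallskip\noindent
\textbf{3)} By Theorems~\ref{thm:ADY} and~\ref{thm:conv}, all the limits \eqref{limits} do occur, for any $d$, if $r=1$ or if $r=2$ and the intervals are disjoint. We do not decide which Angelesco systems lie in $\M$, and we do not prove Theorem~\ref{thm:conv} for touching intervals.

\subsection{Basic identities}
Let $\vec\mu\in\M$. A diagonal argument shows that $A_j,B_j$ are continuous on the closed simplex. By compactness, $a_{\n,j}-A_j(\n/|\n|)$ and $b_{\n,j}-B_j(\n/|\n|)$ tend to zero as $|\n|\to\infty$. Thus the coefficients are bounded and the supports are compact. Every subsystem lies in $\M$, since it corresponds to a face of the lattice.

Let $\tau_\n$ be the determinant of the moments $\int x^{k+l}d\mu_j$. Its rows are the pairs $(j,l)$, $0\le l<n_j$, in lexicographic order, and its columns are $0\le k<|\n|$. Perfectness means that all $\tau_\n\neq0$. By Cramer's rule,
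\[
h_{\n,j}:=\int x^{n_j}P_\n\,d\mu_j=(-1)^{n_{j+1}+\dots+n_d}\,\frac{\tau_{\n+\e_j}}{\tau_\n}.
\]
Subtracting two of the relations \eqref{nnrr} gives
\begin{equation}\label{diff}
P_{\n+\e_i}-P_{\n+\e_j}=(b_{\n,j}-b_{\n,i})P_\n .
\end{equation}
Integrate \eqref{nnrr} against $x^{n_j-1}d\mu_j$ and \eqref{diff} against $x^{n_j}d\mu_j$. We obtain
\begin{align}
\label{atau} a_{\n,j}&=\frac{h_{\n,j}}{h_{\n-\e_j,j}}=\frac{\tau_{\n+\e_j}\tau_{\n-\e_j}}{\tau_\n^2},\qquad n_j\ge1,\\
\label{btau} b_{\n,j}-b_{\n,i}&=\frac{h_{\n+\e_i,j}}{h_{\n,j}}=\frac{\tau_{\n+\e_i+\e_j}\tau_\n}{\tau_{\n+\e_i}\tau_{\n+\e_j}},\qquad i\neq j,
\end{align}
where the last equality in \eqref{btau} is for $i<j$.

Let $\pi_k(\n)$ be the sum of the $k$-th powers of the zeros of $P_\n$. Expanding $\log(P_{\n+\e_j}/P_\n)$ at infinity gives
\begin{equation}\label{sums}
\pi_1(\n+\e_j)-\pi_1(\n)=b_{\n,j},\qquad \pi_2(\n+\e_j)-\pi_2(\n)=b_{\n,j}^2+2\sum_ia_{\n,i}.
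\end{equation}
Finally, by \eqref{nnrr} the function $\chi_\n:=b_{\n,j}+P_{\n+\e_j}/P_\n$ does not depend on $j$, and
\begin{equation}\label{chi}
\chi_\n(z)=z-\sum_{i:\,n_i\ge1}\frac{a_{\n,i}}{\chi_{\n-\e_i}(z)-b_{\n-\e_i,i}} .
\end{equation}

\section{$d=2$ case: differential equations and a dichotomy}\label{s:dich}

In Sections~\ref{s:dich}--\ref{s:conf} we have $(\mu_1,\mu_2)\in\M$, and the limits are functions of $s=t_1\in[0,1]$. Put
\[
B=B_2-B_1,\qquad \eps_\n=b_{\n,2}-b_{\n,1}.
\]
Note that $A_1(0)=A_2(1)=0$, while $A_1(1)\ge0$ and $A_2(0)\ge0$.

\subsection{The equations in weak form}
Let $\Phi$ be a function on the lattice. Suppose that its increments in the directions $\e_1,\e_2$ have continuous ray limits $U(s),V(s)$ for $s$ in an open interval. The two difference operators commute. Sum this identity by parts against $\phi(\n/L)$, where $\phi$ is a test function, and let $L\to\infty$. We get $\partial_2U=\partial_1V$ in the variables $(y_1,y_2)$, where $s=y_1/(y_1+y_2)$. That is,
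\[
sU'+(1-s)V'=0
\]
in the sense of distributions. Equivalently, $sU+(1-s)V$ is a primitive of $U-V$. Write $[U]=U(s+h)-U(s)$. Then
\begin{equation}\label{incr}
s[U]+(1-s)[V]=o(h),\qquad h\to0,
\end{equation}
locally uniformly in $s$.

Take $\Phi=\pi_1,\ \pi_2,\ \log|h_{\n,1}|,\ \log|h_{\n,2}|$. By \eqref{atau}--\eqref{sums} we obtain the four equations of \cite{AK}, now for distributions:
\begin{gather}
\label{E1} sB_1'+(1-s)B_2'=0,\qquad s(B_1^2)'+(1-s)(B_2^2)'+2(A_1+A_2)'=0,\\
\label{E2} s(\log|A_1|)'+(1-s)(\log|B|)'=0,\qquad s(\log|B|)'+(1-s)(\log|A_2|)'=0.
\end{gather}
Equations \eqref{E1} hold on $(0,1)$. Those in \eqref{E2} hold where $A_1B\ne0$ and where $A_2B\neq0$, respectively.

Let $J$ be a component of $\{s\in(0,1):B(s)\ne0\}$, and put $\ell=\log|B|$. On an interval in $J$ on which $A_1\ne0$, respectively $A_2\neq0$, integration of \eqref{E2} from a point $s_1$ gives
\begin{equation}\label{int}
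\begin{aligned}
\log|A_1(s)|&=C-\frac{1-s}{s}\,\ell(s)-\int_{s_1}^s\frac{\ell(u)}{u^2}\,du,\\
\log|A_2(s)|&=C-\frac{s}{1-s}\,\ell(s)+\int_{s_1}^s\frac{\ell(u)}{(1-u)^2}\,du .
\end{aligned}
\end{equation}
The right-hand sides are locally bounded on $J$. So each $A_j$ either vanishes identically on $J$ or has no zeros there.

On $J$ define
\[
p=\frac{A_1}{s^2B^2},\qquad q=\frac{A_2}{(1-s)^2B^2},\qquad \delta=1-p-q .
\]
In the form \eqref{incr}, the first equation of \eqref{E1} and the equations \eqref{E2} read
\begin{equation}\label{incr2}
\begin{aligned}
[B_1]&=-(1-s)[B]+o(h), & [A_1]&=-\big(\tfrac{1-s}{s}A_1+o(1)\big)[\ell]+o(h),\\
[B_2]&=s[B]+o(h), & [A_2]&=-\big(\tfrac{s}{1-s}A_2+o(1)\big)[\ell]+o(h).
\end{aligned}
\end{equation}
Substitute these into the second equation of \eqref{E1} and divide by $2s(1-s)B^2$. The result is
\begin{equation}\label{det}
(\delta+o(1))[\ell]=o(h).
\end{equation}
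Therefore all four functions are locally constant on $J\cap\{\delta\neq0\}$.

\subsection{The dichotomy}

\begin{lemma}\label{lm:dich}
Either $B\equiv0$, or $B$ has no zeros on $[0,1]$.
\end{lemma}

\begin{proof}
Otherwise $B$ vanishes at an endpoint $s_*$ of some component $J$. After interchanging the measures if necessary, $s_*$ is the left endpoint. Then $\ell(s)\to-\infty$ as $s\downarrow s_*$. Fix $s_1\in J$ with $\ell<0$ on $(s_*,s_1]$.

There are points $s$ arbitrarily close to $s_*$ with $\ell(s)=\min_{[s,s_1]}\ell$. If $A_1\not\equiv0$ on $J$, then at these points \eqref{int} gives
\[
\log|A_1(s)|\ge C-\Big(\frac1{s_1}-1\Big)\ell(s)\to+\infty .
\]
This is impossible, so $p\equiv0$ on $J$.

If $A_2\not\equiv0$ on $J$, then \eqref{int} gives $\log|A_2|\ge C$ on $(s_*,s_1]$, and so $|q|\to\infty$ at $s_*$. Otherwise $q\equiv0$. In both cases $\delta\ne0$ near $s_*$. Hence $B$ is a nonzero constant near $s_*$, a contradiction.
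\end{proof}

\section{$d=2$ case: separated supports}\label{s:sep}

\begin{proposition}\label{pr:sep}
If $B>0$ on $[0,1]$, then $\alpha_1<\beta_1\le\alpha_2<\beta_2$ and $\supp\mu_j=\Delta_j$ for $j=1,2$.
\end{proposition}

The case $B<0$ is obtained by interchanging the measures. We shall use the \emph{symmetry} which interchanges the measures and replaces $x$ by $-x$. It preserves the hypothesis $B>0$.

\subsection{Regularity of the limits}
The first expression in \eqref{int} is bounded near $s=1$, and $A_1(1)\ge0$. So either $A_1\equiv0$, or $A_1>0$ on $(0,1]$. Likewise either $A_2\equiv0$, or $A_2>0$ on $[0,1)$. In particular $p,q\ge0$. Put
\[
K=\frac{1+s}{s}\,p+\frac{2-s}{1-s}\,q,\qquad \sigma=\frac ps-\frac q{1-s},
\]
so that $|\sigma|\le K$. From \eqref{incr2},
\[
[\delta]=(K+o(1))[\ell]+(2\sigma+o(1))h .
\]
Where $\delta=0$ we have $K\ge2$. Hence $[\ell]=O(h)$, locally uniformly, if $\delta$ vanishes at both $s$ and $s+h$. Between consecutive zeros of $\delta$ the function $\ell$ is constant. So $\ell$ is locally Lipschitz on $(0,1)$, and by \eqref{incr2} so are $A_j$ and $B_j$.

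Consequently, at almost every point
\begin{equation}\label{ode}
B_1'=-(1-s)B',\quad B_2'=sB',\quad A_1'=-\tfrac{1-s}sA_1\ell',\quad A_2'=-\tfrac s{1-s}A_2\ell',
\end{equation}
and one of the following holds:
\begin{equation}\label{alt}
\delta\ne0,\ \ \ell'=0,\ \ \delta'=2\sigma\qquad\text{or}\qquad \delta=0,\ \ \delta'=0,\ \ \ell'=-2\sigma/K .
\end{equation}

If $A_1\equiv0$, then $(B_1-A_2/B)'=-(1-s)\delta B'=0$. Evaluating at $s=1$, we get
\begin{equation}\label{edge0}
A_1\equiv0\quad\Longrightarrow\quad B_1-A_2/B\equiv\alpha_1=\beta_1 .
\end{equation}

\subsection{The branch points}\label{ss:branch}
In this subsection $A_1,A_2>0$ on $(0,1)$. Then $\Delta_1$ and $\Delta_2$ are nondegenerate.

Let $\rho=\log\frac{sq}{(1-s)p}$. By \eqref{alt} we have $|\ell'|\le2$, and then \eqref{ode} gives
\[
\rho'=\frac{(1-2s)\ell'+3}{s(1-s)}\ge\frac1{s(1-s)} .
\]
So $\rho$ increases from $-\infty$ to $+\infty$. Thus there is $s_0\in(0,1)$ with $\sigma>0$ on $(0,s_0)$ and $\sigma<0$ on $(s_0,1)$.

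By \eqref{alt}, $\delta$ is nondecreasing on $(0,s_0]$. If it were negative at a point of this interval, it would be negative to the left of that point. Then $A_1$ would be a positive constant near $0$, although $A_1(0)=0$. The interval $[s_0,1)$ is symmetric. Therefore $\delta\ge0$ on $(0,1)$, and in particular
\begin{equation}\label{outer}
A_1(1)\le B(1)^2,\qquad A_2(0)\le B(0)^2 .
\end{equation}

Consider
\[
Z(\chi)=\chi+\frac{A_1}{\chi-B_1}+\frac{A_2}{\chi-B_2},\qquad \chi_*=B_1+sB .
\]
We have $Z_\chi(\chi_*)=\delta\ge0$ and $Z_{\chi\chi}(\chi_*)=2\sigma/B$. The function $Z_\chi$ is strictly concave on each real interval free of poles. Hence $Z$ has four real critical points
\[
\zeta_1<B_1<\zeta_2\le\chi_*\le\zeta_3<B_2<\zeta_4 .
\]
They depend continuously on $s$ and are simple for $s\ne s_0$. Moreover, $\chi_*<\zeta_3$ for $s<s_0$ and $\zeta_2<\chi_*$ for $s>s_0$. Put $\lambda_k=Z(\zeta_k)$, and note that $\lambda_2\le\lambda_3$.

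Almost everywhere $Z$ satisfies a Loewner equation, of the kind familiar from \cite{GT}:
\[
\partial_sZ=-s(1-s)BB'\,\frac{Z_\chi}{\chi-\chi_*}.
\]
Indeed, both sides vanish if $B'=0$. Otherwise $\delta=0$, so the right-hand side has no pole at $\chi_*$. Both sides then vanish at infinity and, by \eqref{ode}, have the same principal parts at $B_1$ and $B_2$.

It follows that $\lambda_k'=0$ when $\zeta_k\ne\chi_*$. When $\zeta_k=\chi_*$ we get $\lambda_k'=4s(1-s)B\sigma^2/K\ge0$. So $\lambda_1,\lambda_4$ are constant and $\lambda_2,\lambda_3$ are nondecreasing. In addition, $\lambda_3$ is constant on $(0,s_0]$ and $\lambda_2$ is constant on $[s_0,1)$.

Let $s\to1$. Away from the poles, $Z_\chi$ tends to $1-A_1(1)/(\chi-B_1(1))^2$. The sign of this function and \eqref{outer} show that
\[
\zeta_1\to B_1(1)-\sqrt{A_1(1)},\qquad \zeta_2\to B_1(1)+\sqrt{A_1(1)},\qquad \zeta_4\to B_2(1).
\]
The equation $Z_\chi(\zeta_k)=0$ gives $|A_2/(\zeta_k-B_2)|\le\sqrt{A_2}\to0$. Hence $\lambda_1\to\alpha_1$, $\lambda_2\to\beta_1$ and $\lambda_4\to B_2(1)+A_1(1)/B(1)$.

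By symmetry, as $s\to0$ we have $\lambda_4\to\beta_2$, $\lambda_3\to\alpha_2$ and $\lambda_1\to B_1(0)-A_2(0)/B(0)$. We conclude that for all $s\in(0,1)$
\begin{equation}\label{order}
\lambda_1=\alpha_1,\qquad \lambda_2\le\beta_1=\lambda_2(s_0)\le\lambda_3(s_0)=\alpha_2\le\lambda_3,\qquad \lambda_4=\beta_2,
\end{equation}
and that
\begin{equation}\label{edge}
B_1(0)-A_2(0)/B(0)=\alpha_1 .
\end{equation}

\subsection{Absence of mass points}
Let $(U_\n^{(1)},U^{(2)}_\n)$ be the type I polynomials. This means that $\deg U^{(j)}_\n<n_j$, and that $\sum_j\int x^kU_\n^{(j)}d\mu_j$ equals $0$ for $k<|\n|-1$ and $1$ for $k=|\n|-1$. The polynomials $u_\n=U_\n^{(1)}$ satisfy the dual relations \cite{VA11}
\begin{equation}\label{dual}
zu_\n=u_{\n-\e_i}+b_{\n-\e_i,i}u_\n+a_{\n,1}u_{\n+\e_1}+a_{\n,2}u_{\n+\e_2},\qquad n_i\ge1 .
\end{equation}
Subtracting them, we get for $n_1,n_2\ge1$
\begin{equation}\label{dual2}
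u_{\n-\e_1}-u_{\n-\e_2}=\gamma_\n u_\n,\qquad \gamma_\n=b_{\n-\e_2,2}-b_{\n-\e_1,1}.
\end{equation}
The ray limit of $\gamma_\n$ is $B$.

For $n_1\ge1$ put $v_\n=(u_\n,u_{\n-\e_1},u_{\n+\e_2})^{T}$. Use \eqref{dual} with $i=1$, and \eqref{dual2} at $\n+\e_1+\e_2$. For large $|\n|$ they give $a_{\n,1}v_{\n+\e_1}=M_\n v_\n$. Here $M_\n-M(n_1/|\n|,z)\to0$, locally uniformly in $z$, with
\[
M(s,z)=\begin{pmatrix} z-B_1&-1&-A_2\\ A_1&0&0\\ -(z-B_1)/B&1/B&(A_1+A_2)/B\end{pmatrix}.
\]

\begin{lemma}\label{lm:dom}
Assume that $A_1\equiv0$, or that $A_1,A_2>0$ on $(0,1)$. Let $x\in\mathbb R\setminus\Delta_1$ and $s\in[0,1]$. Then $M(s,x)$ has a simple eigenvalue that is strictly largest in modulus. Its eigenvector has the form $(1,\chi-B_1,1/(\chi-B_2))^T$ with $\chi\ne B_2$.
\end{lemma}

\begin{proof}
If $A_1(s)=0$, then $M$ has rank one, its range is spanned by $(1,0,-1/B)^T$, and its trace is $x-B_1+A_2/B$. By \eqref{edge0} or \eqref{edge} the trace equals $x-\alpha_1\ne0$. So we may take $\chi=B_1$.

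Let $A_1(s)>0$. A direct check shows that a solution of $Z(\chi)=x$ gives an eigenvector of the stated form, with eigenvalue $A_1/(\chi-B_1)$. By continuity, the three eigenvalues correspond in this way to the roots of the cubic $(Z(\chi)-x)(\chi-B_1)(\chi-B_2)$. We must show that one simple root is strictly closest to $B_1$, and that it differs from $B_2$.

For $s=1$ the roots are $B_2$ and two real numbers, one at distance less than $\sqrt{A_1}$ from $B_1$ and one at a greater distance. The claim follows from \eqref{outer}.

Let $0<s<1$ and $x<\alpha_1$. By \eqref{order} the roots lie in $(-\infty,\zeta_1)$, $(\zeta_1,B_1)$ and $(\zeta_3,B_2)$. At a critical point, $A_1/(\zeta-B_1)^2=1-A_2/(\zeta-B_2)^2$. Since $\zeta_2$ is closer to $B_2$ than $\zeta_1$ is, this gives $B_1-\zeta_1<\zeta_2-B_1$. So the middle root is the closest.

Let $0<s<1$ and $x>\beta_1$. There is one root $\chi(x)$ in $(B_1,\zeta_2)$, and it decreases in $x$. Every other real root exceeds $\zeta_2$. The other two roots are non-real only for $\lambda_3<x<\lambda_4$. Their real part is then $\frac12(x+B_1+B_2-\chi(x))$. This expression increases in $x$ and equals $\zeta_3$ at $x=\lambda_3$. So $\chi(x)$ is the closest root.
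\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:sep}]
We show that $\supp\mu_1\subset\Delta_1$ under the assumptions of Lemma~\ref{lm:dom}. Let $x\notin\Delta_1$. By compactness there is a closed disc $\Omega$ centered at $x$ such that $M(s,z)$ has a simple dominant eigenvalue for all $s\in[0,1]$ and $z\in\Omega$. We can also arrange that the eigenvector $v(s,z)$ has first coordinate $1$, and that its second coordinate $\kappa_1(z)$ at $s=1$ differs from $B(1)$.

We use a Poincar\'e-type argument in projective space. There are $\eta>0$ and $L\in\mathbb N$, independent of $(s,z)$, such that $M(s,z)^L$ at least halves the distance to $v(s,z)$ on the $\eta$-neighborhood of $v(s,z)$.

Consider a row $\n=(k,m)$, $k\ge1$. We have $u_{(0,m)}=0$, and $u_{(1,m)}$ is a nonzero constant. By \eqref{dual2}, $v_{(1,m)}$ is proportional to $(1,0,-1/\gamma_{(1,m+1)})^T$, which tends to $v(0,z)$ as $m\to\infty$. Along the row, $s$ changes by at most $1/m$ in each step. So the product of $L$ consecutive matrices $M_\n$ is uniformly close to the corresponding $M(s,z)^L$ when $m$ is large.

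Fix such an $m$. By induction over blocks of $L$ steps, $v_{(k,m)}$ stays within $\eta$ of the dominant direction at the beginning of each block. The errors tend to zero as $k\to\infty$. Hence $v_{(k,m)}\to v(1,z)$ projectively, uniformly on $\Omega$. In particular,
\begin{equation}\label{row}
u_{(k,m)}\ne0\ \text{ on $\Omega$ for large $k$,}\qquad u_{(k-1,m)}/u_{(k,m)}\to\kappa_1\ \text{ uniformly on }\Omega .
\end{equation}
By \eqref{dual2}, $u_{(k,m-1)}/u_{(k,m)}\to\kappa_1-B(1)$, which has no zeros on $\Omega$. So \eqref{row} passes from $m$ to $m-1$, and in the end it holds for $m=0$.

Now $u_{(k,0)}$ is a multiple of the orthogonal polynomial of degree $k-1$ for $\mu_1$. Every point of $\supp\mu_1$ attracts zeros of these polynomials. Thus $x\notin\supp\mu_1$.

If $A_1\equiv0$, we have shown that $\supp\mu_1$ is a single point, which is impossible for a perfect system. By symmetry $A_2\equiv0$ is impossible too. So Subsection~\ref{ss:branch} applies. It gives the order of the endpoints, and we obtain $\supp\mu_1=\Delta_1$. By symmetry, $\supp\mu_2=\Delta_2$.
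\end{proof}

\section{$d=2$ case: coinciding supports}\label{s:conf}

Let $B\equiv0$. By \eqref{E1}, $B_1=B_2=b$ and $A_1+A_2=a$ are constant. Hence $\Delta_1=\Delta_2=[b-2\sqrt a,b+2\sqrt a]$.

\begin{proposition}\label{pr:conf}
If $B\equiv0$ and $a>0$, then $d\mu_2=Ce^{cx}d\mu_1$ with $C>0$ and real $c\neq0$.
\end{proposition}

This resembles the step in Edrei's theorem \cite{Ed} in which a totally positive entire function without zeros is shown to be an exponential. We do not use that theorem.

\subsection{An entire density}
By \eqref{btau}, $h_{(k+1,0),2}/h_{(k,0),2}=\eps_{(k,0)}\to0$. Since $a>0$, we also have $h_{(k,0),1}=\int P_{(k,0)}^2d\mu_1\ge C^{-k-1}$. Moreover $|P_{(k,0)}(z)|\le(|z|+C)^k$. Therefore
\[
w(z)=\sum_{k\ge0}\frac{h_{(k,0),2}}{h_{(k,0),1}}\,P_{(k,0)}(z)
\]
is a real entire function. The compactly supported measures $w\,d\mu_1$ and $d\mu_2$ have the same moments, so they coincide.

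In the same way $d\mu_1=\widetilde w\,d\mu_2$ with $\widetilde w$ entire. Then $w\widetilde w=1$ on an infinite compact set, and so everywhere. Thus \emph{$w$ has no zeros}. It remains to bound its order.

\subsection{The decay of $\eps_\n$}

\begin{lemma}\label{lm:kappa}
We have $0<A_1<a$ on $(0,1)$. There is $\kappa\ge1$ such that $|\eps_{(k,k)}|=k^{-\kappa+o(1)}$ as $k\to\infty$, and the same holds for $\eps_{(k+1,k)}$.
\end{lemma}

\begin{proof}
Put $f=A_1/a$, so that $f(0)=0$ and $f(1)=1$. Choose $s_-<s_+$ with $f(s_-)=0$, $f(s_+)=1$ and $0<f<1$ in between. Let $\mathcal C$ be the open cone of the points $y$ with $y_1/(y_1+y_2)\in(s_-,s_+)$.

With the centered cubic B-spline $\varsigma$, define the $C^2$ function
\[
F(y)=\sum_\n\log|\tau_\n|\,\varsigma(y_1-n_1)\,\varsigma(y_2-n_2).
\]
By \eqref{atau} and \eqref{btau}, $F_{jj}(y)$ is a convex combination of the numbers $\log|a_{\n,j}|$, and $F_{12}(y)$ is a convex combination of the numbers $\log|\eps_\n|$. Only indices $\n$ at a bounded distance from $y$ take part. So $F_{jj}(Ly)\to U_j(y):=\log A_j$ as $L\to\infty$, locally uniformly in $\mathcal C$. It follows that $\partial_2^2U_1=\partial_1^2U_2$ as distributions.

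Put $\Theta=y_1\partial_2U_1+y_2\partial_1U_2$. Since $\partial_2U_1$ is homogeneous of degree $-1$,
\[
\partial_1\Theta=(1+y\cdot\nabla)\partial_2U_1=0 .
\]
Likewise $\partial_2\Theta=0$. So $\Theta$ is a constant, which we call $-\kappa$. In terms of $s$,
\[
s^2(\log f)'-(1-s)^2(\log(1-f))'=\kappa .
\]
Hence $s^2\log f-(1-s)^2\log(1-f)$ is a $C^1$ function of $s$. This expression has a positive partial derivative in $f$. By the implicit function theorem $f$ is $C^1$, and
\begin{equation}\label{f}
f'\Big(\frac{s^2}{f}+\frac{(1-s)^2}{1-f}\Big)=\kappa\qquad\text{on }(s_-,s_+).
\end{equation}
The bracket is at least $1$ by the Cauchy--Schwarz inequality. As $f$ goes from $0$ to $1$, we get $\kappa\ge1$. Also $(\log f)'\le\kappa/s^2$, so $f(s_-)=0$ forces $s_-=0$. Similarly $s_+=1$.

For a test function $\phi$ with $\int\phi=1$, put $\bar F(y^0,L)=\int F_{12}(y^0+Ly)\phi(y)\,dy$. Since $\partial_1F_{12}=\partial_2F_{11}$ and $\partial_2F_{12}=\partial_1F_{22}$, we have
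\begin{equation}\label{scale}
L\,\partial_L\bar F(y^0,L)=-\int\big(F_{11}(y^0+Ly)\,y_1\partial_2\phi+F_{22}(y^0+Ly)\,y_2\partial_1\phi\big)\,dy .
\end{equation}

First let $y^0=0$ and $\supp\phi\subset\mathcal C$. The right-hand side of \eqref{scale} tends to $\langle\Theta,\phi\rangle=-\kappa$. Hence
\begin{equation}\label{avg}
\bar F(0,L)=-(\kappa+o(1))\log L .
\end{equation}

Next let $y^0=(k,k)$, and fix $\phi$ supported in the unit disc. The functions $y_1\partial_2\phi$ and $y_2\partial_1\phi$ have integral zero. So we may subtract $\log A_j(\frac12)$ from $F_{jj}$ in \eqref{scale}. For $1\le L\le\eta k$ the right-hand side is then at most $\theta(\eta)+o(1)$ in modulus, where $\theta(\eta)\to0$ as $\eta\to0$. Integrating in $L$,
\[
|\bar F(y^0,1)-\bar F(y^0,\eta k)|\le(\theta(\eta)+o(1))\log k .
\]
The number $\bar F(y^0,\eta k)$ is the average in \eqref{avg} for $L=k$ and a fixed test function supported near $(1,1)$. Letting $\eta\to0$, we obtain $\bar F(y^0,1)=-(\kappa+o(1))\log k$.

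Finally, \eqref{atau} and \eqref{btau} give
\[
\frac{\eps_\n}{\eps_{\n-\e_1}}=\frac{a_{\n+\e_2,1}}{a_{\n,1}},\qquad \frac{\eps_\n}{\eps_{\n-\e_2}}=\frac{a_{\n+\e_1,2}}{a_{\n,2}} .
\]
Both ratios tend to $1$ near the diagonal. So $\log|\eps_\n|=\bar F(y^0,1)+o(1)$ for $\n$ at a bounded distance from $y^0$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:conf}}
Write $P_m$ for the polynomial with index $(\lceil m/2\rceil,\lfloor m/2\rfloor)$. By \eqref{nnrr} and \eqref{diff},
\begin{equation}\label{step}
zP_m=P_{m+1}+\hat b_mP_m+\hat a_mP_{m-1}+\hat d_mP_{m-2},\qquad P_{-1}=P_{-2}=0 .
\end{equation}
Let $m\ge2$, and let $\n$ be the index of $P_m$. Then $\hat a_m=a_{\n,1}+a_{\n,2}$, and $\hat d_m=\pm a_{\n,j}\,\eps_{\n-\e_1-\e_2}$ for one of $j=1,2$. Thus $\hat b_m$ is bounded, $\hat a_m\to a$ and $\hat d_m\ne0$. By Lemma~\ref{lm:kappa}, $|\hat d_m|=m^{-\kappa+o(1)}$.

Consider the entire functions
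\[
\psi_m(z)=\int P_m(x)\,\frac{w(z)-w(x)}{z-x}\,d\mu_1(x).
\]
For fixed $z$ the quotient is entire in $x$. By orthogonality we may subtract from it its Taylor polynomial of degree less than $m/2$. Since $|P_m|\le C^m$ on $\supp\mu_1$, we get $|\psi_m(z)|^{1/m}\to0$.

The functions $\psi_m$ satisfy \eqref{step} with the extra term $w(z)\int P_md\mu_1-\int P_md\mu_2$ on the right. This term vanishes for $m\ge2$. For $m=1$ and $m=0$ we get
\begin{equation}\label{init}
\begin{aligned}
(z-\hat b_1)\psi_1-\psi_2-\hat a_1\psi_0&=-h_{(1,0),2}\neq0,\\
(z-\hat b_0)\psi_0-\psi_1&=w(z)\mu_1(\mathbb R)-\mu_2(\mathbb R).
\end{aligned}
\end{equation}

Let $R$ be large and $\vartheta=a/(20R)$. Choose $m_0=R^{1/\kappa+o(1)}$ so that $\hat a_m\ge a/2$ and $|\hat d_m|\le a\vartheta/10$ for $m\ge m_0$. Fix $z$ with $|z|\le R$, and put $S=\max_{m\ge m_0}|\psi_m|\vartheta^{-m}$. The maximum exists because $\psi_m$ decays superexponentially. For $m\ge m_0+2$ the recurrence gives
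\[
\hat a_m|\psi_{m-1}|\le S\vartheta^{m-1}\Big(\frac{|\hat d_m|}{\vartheta}+2R\vartheta+\vartheta^2\Big)\le\frac a4\,S\vartheta^{m-1}.
\]
Thus $|\psi_m|\vartheta^{-m}\le S/2$ for $m>m_0$, and the maximum is attained at $m_0$. In particular $|\psi_{m_0+1}|$ and $|\psi_{m_0+2}|$ do not exceed $|\psi_{m_0}|$.

Now run the recurrence backwards from $m_0$ to $0$. Each step costs a factor of at most $CR/|\hat d_m|\le R^{C}$. Together with \eqref{init}, this yields
\[
1+|w(z)|\le e^{K_R}|\psi_{m_0}(z)|,\qquad |z|\le R,\qquad K_R=Cm_0\log R .
\]
So $\psi_{m_0}$ has no zeros in this disc, and $K_R+\log|\psi_{m_0}|$ is a nonnegative harmonic majorant of $\log(1+|w|)$. Its value at $0$ is at most $K_R$ for large $R$, since $\psi_m(0)\to0$. By Harnack's inequality,
\[
\log(1+|w(z)|)\le3K_R=R^{1/\kappa+o(1)},\qquad |z|\le R/2 .
\]
Hence $w$ has order at most $1/\kappa\le1$. It is real and has no zeros, so Hadamard's theorem gives $w=Ce^{cx}$ with real $c$. Clearly $C>0$, and $c\ne0$ because $h_{(1,0),2}\neq0$. \qed

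\section{Determination of the limits for arbitrary $d$}\label{s:gen}

Apply Lemma~\ref{lm:dich} and Propositions~\ref{pr:sep} and~\ref{pr:conf} to all pairs $(\mu_i,\mu_j)$. If $\Delta_i\ne\Delta_j$, then the pair falls under Proposition~\ref{pr:sep}. If $\Delta_i=\Delta_j$, then $B\equiv0$ for this pair. In particular, if one $\Delta_i$ is a point, then all the $\Delta_j$ equal that point. This proves parts 1) and 2) of Theorem~\ref{thm:main}.

For $r=1$, part 3) is contained in Theorem~\ref{thm:conv}, which is proved in Section~\ref{s:conv}. Indeed, $\cA_1=a$ and $\cB_1=b$ in this case. It remains to prove part 3) for $r\ge2$.

\subsection{An integral representation}
The constants $C_j$ do not affect the polynomials, so we set $C_j=1$. Number the measures so that $G_1,\dots,G_r$ are consecutive and the $c_j$ increase within each group. Put $N_g=\sum_{j\in G_g}n_j$.

Let $X_g$ be a diagonal matrix of size $N_g$ with entries in $\supp\nu_g$. Let $\Gamma_g$ be the diagonal matrix in which $c_j$ is repeated $n_j$ times, $j\in G_g$. With $\Van$ the Vandermonde determinant and $dU$ the Haar probability measure on $U(N_g)$, put
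\[
W=\prod_g\Van(X_g)^2\prod_{g<k}\ \prod_{x\in X_g,\,y\in X_k}(y-x)\ge0,\qquad H_g=\int e^{\tr(\Gamma_gUX_gU^*)}\,dU .
\]
Write $\sfa(m)=\prod_{l<m}l!$. The confluent Harish-Chandra--Itzykson--Zuber formula (compare \cite{BK}) states that
\[
\det\big[x^le^{c_jx}\big]_{x\in X_g;\ j\in G_g,\,l<n_j}=\Xi_g\Van(X_g)H_g,\qquad
\Xi_g=\frac{\prod_{j\in G_g}\sfa(n_j)}{\sfa(N_g)}\prod_{\substack{i,j\in G_g\\ i<j}}(c_j-c_i)^{n_in_j}.
\]
Write each row of $\tau_\n$ as an integral, and symmetrize within the groups. We get
\begin{equation}\label{tau}
\tau_\n=\prod_g\frac{\Xi_g}{N_g!}\int W\prod_gH_g\ \prod_g d\nu_g^{\otimes N_g}>0 .
\end{equation}
The same computation shows that $P_\n(z)$ is the mean of $\prod_g\det(z-X_g)$ for the probability measure proportional to the integrand. These formulas also hold for $r=1$. Note that $H_g=e^{O(|\n|)}$ uniformly.

By \eqref{atau}, \eqref{btau} and \eqref{tau},
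\begin{equation}\label{signs}
a_{\n,j}>0\quad(n_j\ge1),\qquad b_{\n,1}<\dots<b_{\n,d}.
\end{equation}

The next lemma is the usual large deviation estimate for Angelesco ensembles; compare \cite{GR,BLW}. We set $\omega_g=0$ if $T_g=0$.

\begin{lemma}\label{lm:ld}
Let $r\ge2$ and $N_g/|\n|\to T_g\ge0$. The probability that the vector of measures $|\n|^{-1}\sum_{x\in X_g}\delta_x$ lies outside a given neighborhood of $\vec\omega$ is at most $e^{-c|\n|^2}$ for some $c>0$ and all large $|\n|$.
\end{lemma}

\begin{proof}
The factors $H_g$ are negligible. Truncation of the logarithmic kernel shows that $\limsup|\n|^{-2}\log W\le-\frac12I[\vec\sigma]$ for configurations whose measures tend to $\vec\sigma$. By lower semicontinuity and compactness, the infimum of $I$ outside the neighborhood exceeds $I[\vec\omega]$. It remains to bound the normalizing integral from below.

A measure from a Nevai class is regular. Hence, by \cite[Theorem 3.2.3]{ST},
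\begin{equation}\label{BM}
\max_{E_g}|Q|\le e^{o(m)}\int|Q|\,d\nu_g\qquad\text{for all polynomials $Q$ of degree at most } m .
\end{equation}
(The $L^1$ form follows from the $L^2$ form, since $\|Q\|_2^2\le\|Q\|_\infty\|Q\|_1$.) In each variable $W$ is a polynomial of degree at most $2|\n|$. Applying \eqref{BM} to one variable after another, we find that $\int W\ge e^{-o(|\n|^2)}\max W$.

Now average $\log W$ over independent points. Draw the entries of $X_g$ from $\omega_g/T_g$, or from the uniform distribution on $E_g$ if $T_g=0$. This gives $\log\max W\ge-\frac12I[\vec\omega]\,|\n|^2-o(|\n|^2)$.
\end{proof}

\subsection{The equilibrium measure}
Let all $t_j>0$, and put $\omega=\sum_g\omega_g$ and $V^\sigma(z)=-\int\log|z-x|\,d\sigma(x)$. We recall the facts that we need from \cite{GR}, with arguments that allow common endpoints.

The energy \eqref{energy} is lower semicontinuous and strictly convex, so the minimizer exists and is unique. There are constants $\gamma_g$ such that $V^{\omega_g}+V^\omega\ge\gamma_g$ quasi-everywhere on $E_g$, and $V^{\omega_g}+V^\omega\le\gamma_g$ on $\supp\omega_g$. This potential is strictly convex in any gap of $\supp\omega_g$. So there are no gaps, and equality holds on the whole interval $\supp\omega_g$. The lower semicontinuous summands have a constant sum there. Hence $V^{\omega_g}$ is continuous on its support, and so in $\mathbb C$.

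Define $u$ on $\mathfrak R_{\vec T}$ by $u(z^{(0)})=-V^\omega(z)$ and $u(z^{(g)})=V^{\omega_g}(z)-\gamma_g$. Near an interior point of the $g$-th cut, the sum of these two branches is harmonic, and their difference vanishes on the cut. By reflection, $u$ is harmonic across the cuts. It is bounded near the branch points, so it is harmonic there too. Comparing the singularities over infinity, we get $u=\sum_gT_g\log|\chi_{\vec T}-\cB_g|$. Therefore, for large real $z$,
\begin{equation}\label{pot}
\int\log(z-x)\,d\omega(x)=\sum_gT_g\log\big(\chi_{\vec T}(z^{(0)})-\cB_g\big).
\end{equation}

By \eqref{AB}, the inverse of $\chi_{\vec T}$ projects to the rational function
\[
\widetilde Z(\chi)=\chi+\sum_g\frac{\cA_g}{\chi-\cB_g}.
\]
The real points of $\mathfrak R_{\vec T}$ form a cycle through $\infty^{(0)},\infty^{(1)},\dots,\infty^{(r)}$, in this order. Along it $\chi_{\vec T}$ increases, and $z$ jumps from $-\infty$ to $+\infty$ at each $\infty^{(g)}$, $g\ge1$. So $\cB_1<\dots<\cB_r$ and $\cA_g>0$, as in \cite{ADY21}.

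\subsection{Proof of part 3) of Theorem~\ref{thm:main}}
Put $Z(\chi)=\chi+\sum_jA_j/(\chi-B_j)$, with the limits taken at $\vec t$. Let $\chi(z)=z+O(z^{-1})$ be the branch of its inverse at infinity.

The coefficients are bounded. So for large $|z|$, induction in \eqref{chi} gives $|\chi_\n(z)-z|\le1$, and on this disc \eqref{chi} is a contraction. Hence $\chi_\n(z)\to\chi(z)$ along the ray $\vec t$; compare \cite{VA16}. Multiply the ratios $P_{\n+\e_j}/P_\n=\chi_\n-b_{\n,j}$ along a lattice path with direction $\vec t$. For large real $z$ we get
\[
|\n|^{-1}\log P_\n(z)\to\sum_jt_j\log(\chi(z)-B_j).
\]
By Lemma~\ref{lm:ld}, the same limit equals \eqref{pot}. Let $\mathcal G(z)$ be the derivative of this common function. Then
\[
z=Z(\chi),\qquad \mathcal G=\frac1{Z'(\chi)}\sum_j\frac{t_j}{\chi-B_j}
\]
is a rational parametrization of the algebraic curve of $\mathcal G$.

This parametrization is birational. Indeed, $\chi=\infty$ is a simple pole of $Z$, and $z\mathcal G=1$ there. At any other pole $\chi_0$ of $Z$ we have $z\mathcal G=-\sum_{j:B_j=\chi_0}t_j<0$. So the image of $\chi=\infty$ is covered exactly once.

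The same holds for the parametrization built from $\widetilde Z$, $T_g$ and $\cB_g$. The two parameters are therefore related by a M\"obius map. Both equal $z+O(z^{-1})$ at infinity, so they coincide. Thus
\[
Z=\widetilde Z,\qquad \sum_j\frac{t_j}{\chi-B_j}=\sum_g\frac{T_g}{\chi-\cB_g}.
\]
By \eqref{signs} we have $B_1\le\dots\le B_d$. Comparing residues from left to right, we find
\begin{equation}\label{almost}
B_j=\cB_g\quad(j\in G_g),\qquad \sum_{j\in G_g}A_j=\cA_g>0 .
\end{equation}

It remains to divide $\cA_g$ among the members of $G_g$. By \eqref{tau},
\[
\log\tau_\n=\sum_j\log\sfa(n_j)+\sum_{i<j}\lambda_{ij}n_in_j+\Phi(N_1,\dots,N_r)+\varrho_\n,\qquad \varrho_\n=O(|\n|),
\]
with constants $\lambda_{ij}$ and some function $\Phi$. Let $\nabla_j^2$ be the central second difference in $n_j$. For $i,j\in G_g$, the operator $\nabla_j^2-\nabla_i^2$ annihilates the second and third terms. Also $\nabla_j^2\log\sfa(n_j)=\log n_j$. So \eqref{atau} gives
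\begin{equation}\label{split}
\log\frac{a_{\n,j}}{n_j}-\log\frac{a_{\n,i}}{n_i}=(\nabla_j^2-\nabla_i^2)\varrho_\n .
\end{equation}

Sum \eqref{split} against $L^{-d}\phi(\n/L)$, where $\phi\ge0$ is a test function supported near $\vec t$. After summation by parts the right-hand side is $O(1/L)$. By \eqref{almost} we can choose $i\in G_g$ with $A_i(\vec t)>0$. If $A_j(\vec t)$ were zero, the left-hand side of \eqref{split} would be at most $-1$ on the support of a sufficiently concentrated $\phi$, for all large $L$. This is impossible, so $A_j(\vec t)>0$.

We may now let $L\to\infty$ and shrink the support of $\phi$ to $\vec t$. We get $A_j/t_j=A_i/t_i$. Together with \eqref{almost}, this is \eqref{limits}. \qed

\section{Proof of Theorem~\ref{thm:conv}}\label{s:conv}

The system \eqref{exp} is perfect by \eqref{tau}. We regard the $c_j$ as variables and put $D=\sum_j\partial_{c_j}$. Differentiation of the orthogonality conditions gives $\partial_{c_j}P_\n=-a_{\n,j}P_{\n-\e_j}$. This is the multidimensional Toda flow of \cite{ADMV}. Hence
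\begin{equation}\label{toda}
\partial_{c_j}\pi_1(\n)=a_{\n,j},\qquad D\log\tau_\n=\pi_1(\n).
\end{equation}
The second identity follows from the integral representation, since both sides equal the mean of $\sum_g\tr X_g$.

\subsection{One exponential for each measure}
First consider the systems $(e^{u_gx}d\nu_g)_{g=1}^r$, $u\in\mathbb R^r$. Their multi-indices are denoted by $\N$, and $\partial_g=\partial/\partial u_g$.

We need bounds that are uniform in $\N$ and $u$. By \eqref{signs} and induction in \eqref{chi}, $\chi_\N$ maps the upper half-plane into itself. So
\[
\chi_\N(z)=z-\int\frac{d\sigma(x)}{z-x},
\]
where $\sigma\ge0$ has mass $\sum_ga_{\N,g}$ and is carried by the zeros of $P_\N$. This polynomial has $N_g$ zeros in the convex hull of $\supp\nu_g$.

The function $\chi_\N-b_{\N,g}=P_{\N+\e_g}/P_\N$ is positive to the right of all the supports and negative to their left. This bounds $b_{\N,g}$ and the mass of $\sigma$. In the gap between $E_g$ and $E_{g+1}$, counting zeros shows that $b_{\N,g}<\chi_\N<b_{\N,g+1}$. Since $\chi_\N'\ge1$ there, $b_{\N,g+1}-b_{\N,g}$ is at least the length of the gap.

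By \eqref{toda}, \eqref{sums} and \eqref{btau},
\begin{gather*}
\partial_gb_{\N,k}=a_{\N+\e_k,g}-a_{\N,g},\qquad \sum_g\partial_g\log|h_{\N,k}|=b_{\N,k},\\
\partial_g\log|h_{\N,k}|=-\frac{a_{\N,g}}{b_{\N-\e_g,k}-b_{\N-\e_g,g}}\qquad(g\ne k),
\end{gather*}
where the last expression is $0$ if $N_g=0$. Recall that $a_{\N,k}=h_{\N,k}/h_{\N-\e_k,k}$.

Let $\eta_L(u)$ be the supremum, over $|\N|\ge L$, of the change of a coefficient between $\N$ and a neighboring site. The formulas and bounds above show that the $u$-derivatives of the coefficients at $\N$ are at most $C\eta_{|\N|-2}(u)$ in modulus. Hence, for $0\le\theta\le1$,
\[
\eta_L(\theta u)\le\eta_L(0)+C_u\int_0^\theta\eta_{L-3}(\theta'u)\,d\theta' .
\]
We have $\eta_L(0)\to0$, because $\vec\nu\in\M$. Let $L\to\infty$ and apply Gronwall's lemma. It gives $\eta_L(u)\to0$ for every $u$. So the derivatives tend to zero, and \emph{the ray limits $A^\nu_g,B_g^\nu$ exist for every $u$ and do not depend on $u$}.

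Let $\E$ denote the mean for the probability measure proportional to $W\prod_gd\nu_g^{\otimes N_g}$. Put $\xi_g=\tr X_g-\E\tr X_g$ and $\Lambda_\N(u)=\E e^{\sum u_g\xi_g}$. The Hessian of $\log\Lambda_\N$ is that of $\log\tau_\N$. For $g\neq k$, Jacobi's determinant identity and \eqref{atau}, \eqref{btau} give
\[
|\partial_g\partial_k\log\tau_\N|=\frac{\tau_{\N+\e_g-\e_k}\,\tau_{\N-\e_g+\e_k}}{\tau_\N^2}
=\frac{a_{\N,g}\,a_{\N,k}}{|b_{\N-\e_g,k}-b_{\N-\e_g,g}|\,|b_{\N-\e_k,k}-b_{\N-\e_k,g}|}.
\]
These entries are zero if $N_gN_k=0$. The row sums of the Hessian are the $a_{\N,g}$, by \eqref{toda}. So the Hessian is uniformly bounded. As $\N/|\N|\to\vec T$, we obtain
\begin{equation}\label{Lap}
\Lambda_\N(u)\le e^{C\|u\|^2},\qquad
\sum_g\partial_g\log\Lambda_\N(u)=\int_0^1\sum_gu_g\,a_{\N,g}(\theta u)\,d\theta\to\sum_gA_g^\nu(\vec T)\,u_g .
\end{equation}

\subsection{A law of large numbers}
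Arrange the entries of each $X_g$ in increasing order, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. We claim that, as $\N/|\N|\to\vec T$, there are non-random bounded diagonal matrices $X_g'$ such that
\begin{equation}\label{lln}
N_g^{-1}\|X_g-X_g'\|_2^2\to0\quad\text{in probability}.
\end{equation}
Groups with $N_g=0$ are ignored.

For $r=1$ we have an orthogonal polynomial ensemble, and the variance of $\tr\phi(X_1)$ is at most $N_1\|\phi\|_\infty^2$. So the empirical measure is close to its mean, and we take for $X_1'$ the quantiles of the mean. For $r\ge2$ and $T_g>0$ we use Lemma~\ref{lm:ld} and the quantiles of $\omega_g/T_g$.

Let $T_g=0$. By Lemma~\ref{lm:ld}, with probability tending to $1$ the conditional density of $X_g$, given the other points, is proportional to
\[
\Van(X_g)^2\prod_{x\in X_g}e^{-|\N|(V^\omega(x)+o(1))}.
\]
The error is uniform on $E_g$, since the intervals are disjoint. The function $V^\omega$ is strictly convex on $E_g$; let $x^*$ be its minimum point there.

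We always have $\Van(X_g)^2\le e^{CN_g^2}$. For equally spaced points in a fixed neighborhood of $x^*$ we also have $\Van(X_g)^2\ge e^{-CN_g^2}$. Since $N_g=o(|\N|)$, inequality \eqref{BM} shows that the normalizing integral is at least $\exp(-|\N|N_g(V^\omega(x^*)+o(1)))$. Hence the average of $V^\omega$ over $X_g$ tends to $V^\omega(x^*)$ in probability. This gives \eqref{lln} with the scalar matrix $X_g'=x^*$.

\subsection{Several exponentials}
Let $\n/|\n|\to\vec t$. For $j\in G_g$ put $\theta_j=n_j/N_g$, or $\theta_j=1/\#G_g$ if $N_g=0$. Let $\Pi_j$ be the coordinate projection on which $\Gamma_g$ equals $c_j$. Take independent Haar unitaries $U_g$, and define
\[
Y_j=\tr\big((\Pi_j-\theta_j)U_gX_gU_g^*\big),\qquad \bar c_g=\sum_{j\in G_g}\theta_jc_j .
\]
Then $\sum_{j\in G_g}Y_j=0$, and
\begin{equation}\label{mgf}
\E\prod_gH_g=\exp\Big(\sum_g\bar c_g\,\E\tr X_g\Big)\ \E\exp\Big(\sum_g\bar c_g\xi_g+\sum_jc_jY_j\Big).
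\end{equation}

Given the $X_g$, the variable $Y_j$ has mean zero and is a $C\sqrt{N_g}$-Lipschitz function of $U_g$. By concentration on the unitary group \cite[Theorem 4.4.27]{AGZ}, its exponential moments are bounded uniformly in $\n$.

Let $Y_j'$ be defined like $Y_j$, with $X_g'$ in place of $X_g$. It is independent of $\xi$. For $N_g\le1$ both variables vanish. Otherwise the conditional second moment of $Y_j-Y_j'$ is at most
\[
\frac{\|\Pi_j-\theta_j\|_2^2\,\|X_g-X_g'\|_2^2}{N_g^2-1}\le\frac2{N_g}\|X_g-X_g'\|_2^2 .
\]
By \eqref{lln}, $Y-Y'\to0$ in probability.

Pass to a subsequence along which the $\theta_j$ converge, and $\xi$ and $Y'$ converge in law. All exponential moments are bounded, so the last factor in \eqref{mgf} tends to $\Lambda(\bar c)\Psi(c)$ locally uniformly in $\mathbb C^d$. Here $\Lambda$ and $\Psi$ are the Laplace transforms of the two limit laws. We have $D\Psi=0$, $D\bar c_g=1$ and $D\Xi_g=0$.

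Denote by $\pi_1^\nu$ and $b^\nu$ the quantities for $\vec\nu$, so that $\pi_1^\nu(\N)=\sum_g\E\tr X_g$. Combining \eqref{tau}, \eqref{toda}, \eqref{Lap} and \eqref{mgf}, we get
\begin{equation}\label{final}
\pi_1(\n)-\pi_1^\nu(\N)\to\sum_gA_g^\nu(\vec T)\,\bar c_g=\sum_{g:\,T_g>0}\ \sum_{j\in G_g}\frac{t_j}{T_g}\,A_g^\nu(\vec T)\,c_j ,
\end{equation}
and the derivatives in $c$ converge as well. We used that $A_g^\nu(\vec T)=0$ when $T_g=0$. The limit does not depend on the subsequence, so \eqref{final} holds along the whole sequence.

By \eqref{toda}, differentiation of \eqref{final} in $c_j$ gives the stated limit of $a_{\n,j}$. Subtracting \eqref{final} at $\n$ from \eqref{final} at $\n+\e_j$ and using \eqref{sums}, we get $b_{\n,j}-b^\nu_{\N,g}\to0$. This proves Theorem~\ref{thm:conv}, and with it the case $r=1$ of Theorem~\ref{thm:main} and the Corollary. \qed

\end{document}
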